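\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{problem}{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathscr G}
\renewcommand{\O}{\mathscr O}
\newcommand{\Ah}{\widehat A}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rk}{rk}

\title{\textbf{Characteristic numbers of real forms\\ and the complex degree}}
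\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a real algebraic manifold whose canonical bundle is a square, we bound all Pontriagin numbers of the real locus by the degree of an arbitrary complex embedding. This solves a problem of Laszlo and Viterbo for these manifolds, which include all maximal ones with orientable real locus. If the manifold is moreover uniruled, we show that its real locus has zero $\Ah$-genus.
\end{abstract}

\section*{Introduction}

How much does a complex projective manifold know about its real forms? By the Smith--Thom inequality, it bounds their mod $2$ Betti numbers, hence their Euler characteristics and signatures. Estimates for finer invariants have required equations with real coefficients, and such equations are not determined by the complex manifold. Laszlo and Viterbo \cite{LV} proposed the following.

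\begin{conj}
The real loci of the real forms of a complex projective manifold fall into finitely many diffeomorphism types.
\end{conj}

They proved that an orientable real locus of dimension $n$ satisfies
\begin{equation}\tag{1}\label{LV}
|p_I|\leq 2^{n^2+3n}\,d\,(d+n-2)^n,
\end{equation}
where $p_I$ is any Pontriagin number and $d$ is the degree of a \textbf{real} embedding. As the next step towards the conjecture, they posed the following problem \cite[\S1]{LV}.

\begin{problem}
Prove such a bound when $d$ is the degree of a \textbf{complex} embedding.
\end{problem}

The two statements are of a different nature. Varieties of bounded real degree form a semi-algebraic family, so that some bound exists for general reasons. The real structures on varieties of bounded complex degree do not form a bounded family: as Kharlamov observed, K3 surfaces of bounded complex degree can have arbitrarily large real degree (see \cite[\S1]{LV}). In the Problem, the very existence of a bound is in question. The method of \cite{LV} gives one under a positivity assumption on the cotangent bundle.

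Since then, the bounds on Betti numbers have been improved \cite{Kh05,Zak}, and finiteness theorems have been obtained for hyperk\"ahler manifolds \cite{DIK,CF}. It has also turned out that a single projective manifold can have infinitely many real forms \cite{Le,DO} (see \cite{DOYZ} for the present state of this subject). We know of no general bound in terms of the complex degree for a Pontriagin number other than the signature.

We solve the Problem for \emph{spin} real varieties, those whose canonical bundle is the square of a real line bundle. Their real locus has a natural orientation, and we show that \eqref{LV} holds for it as it stands, with $d$ the complex degree. No positivity is needed.

The idea is to use a Lefschetz formula in place of the intersection of real cycles. We write each Pontriagin number as a universal combination of traces of involutions acting on coherent cohomology groups. The involutions depend on the real structure in a way we do not control, but the groups depend only on the complex manifold. The model for this argument is Kharlamov's proof of the generalized Petrovskii inequality \cite{Kh74}, which uses the signature operator. That operator sees only the Euler characteristic of the real locus. The Dirac operator, twisted by bundles of endomorphisms, sees all its Pontriagin numbers.

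The same formula bears on the second, informal, conjecture of \cite{LV}, according to which simple complex manifolds should have simple real forms. We prove that the real locus of a uniruled spin variety has zero $\Ah$-genus. Unlike the obstructions of Koll\'ar \cite{Ko} and of Viterbo and Eliashberg (see \cite{Kh02}), this one excludes some simply connected manifolds.

In the appendix we prove finiteness of cobordism classes without the spin assumption, under a condition on the Hodge numbers. We do not solve the Problem for all varieties, and we do not prove the Conjecture.

\section{Main theorems}

Throughout, $X$ is a smooth, projective, geometrically connected real variety of dimension $n$, and $\tau$ is the conjugation of $X(\C)$. The \emph{complex degree} of $X$ is the least degree of an embedding of $X_\C$ in a complex projective space; the embedding need not be related to $\tau$. We write $b(M)$ for the sum of the mod $2$ Betti numbers of $M$, and call $X$ \emph{maximal} if $b(X(\R))=b(X(\C))$. Since the oriented cobordism groups are finite in the other dimensions, we always assume that $n=4k$, with $k\geq1$.

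We say that $X$ is \emph{spin} if there are a line bundle $\theta$ and an isomorphism $\theta^{\otimes2}\simeq K_X$, both defined over $\R$. They determine an orientation of $X(\R)$: the positive volume forms at a real point are the squares of the non-zero real vectors of $\theta$. The real locus of a spin variety will always carry this orientation.

\begin{theorem}\label{main}
Let $X$ be a spin real variety of dimension $n=4k$ and complex degree $d$. For every partition $I$ of $k$,
$$|p_I(X(\R))|\leq (n+1)^{3n}\,d^{\,n+1}.$$
Consequently, for given $n$ and $d$, these real loci lie in finitely many oriented cobordism classes.
\end{theorem}

As $(n+1)^3\leq2^{n+3}$ for $n\geq4$, this implies \eqref{LV}. The spin assumption can often be read off the topology.

\begin{corollary}\label{cases}
Assume that $X(\R)$ is non-empty and that one of the following holds:
\begin{enumerate}
\item[(a)] $w_2(X(\C))=0$ and $H^1(X(\C),\Z/2)=0$;
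\item[(b)] $X$ is maximal and $X(\R)$ is orientable;
\item[(c)] the canonical bundle of $X_\C$ is trivial.
\end{enumerate}
Then $X$ is spin, so that Theorem \ref{main} applies. In particular it applies to all real forms of a simply connected projective manifold with even first Chern class.
\end{corollary}

If $X(\R)$ is connected, the choice of orientation is of course irrelevant. Our second result concerns uniruled varieties.

\begin{theorem}\label{uniruled}
Let $X$ be a spin real variety such that $X_\C$ is uniruled. Then $\Ah(X(\R))=0$. Up to a factor, no other linear combination of Pontriagin numbers vanishes on all these real loci.
\end{theorem}

Thus a connected oriented $4$-manifold with non-zero signature, a K3 surface for instance, is never the real locus of a uniruled variety which is spin or maximal.

The last result needs no spin structure, and holds for each component separately.

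\begin{theorem}\label{definite}
Let $M$ be a closed connected manifold of dimension $2n=8k$. Consider all complex structures of K\"ahler type on $M$ such that
\begin{equation}\label{hodge}
h^{p,n-p}=h^{p-1,n-p-1}\quad\text{for every odd }p,
\end{equation}
and all their anti-holomorphic involutions. The orientable components of the fixed loci, with either orientation, lie in finitely many oriented cobordism classes.
\end{theorem}

Condition \eqref{hodge} holds, for example, when $H^n(M,\Q)$ is spanned by algebraic cycles.

\section{Some lemmata on real forms and spinors}

We first check the criteria of Corollary \ref{cases}. The argument is standard; compare \cite{Ed,Kr,DK}.

\begin{lemma}\label{spin}
Under the assumptions of Corollary \ref{cases}, the variety $X$ is spin.
\end{lemma}

\begin{proof}
Since $X$ has a real point, $\Pic(X)=\Pic(X_\C)^\tau$. This settles (c).

By the Kummer sequence, $\Pic(X_\C)/2$ injects in $H^2(X(\C),\Z/2)$, and the $2$-torsion of $\Pic(X_\C)$ is $H^1(X(\C),\Z/2)$. In case (a), the canonical bundle therefore has exactly one square root in $\Pic(X_\C)$, and this root is invariant.

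For (b), let $G=\{1,\tau\}$. The Kummer sequence on $X$ embeds $\Pic(X)/2$ in $H^2_{\text{\'et}}(X,\Z/2)$, which is the equivariant cohomology group $H^2_G(X(\C),\Z/2)$ by \cite{Cox}. The image of $K_X$ is the obstruction to finding a continuous square root of $K_X$ as a line bundle with an anti-linear lift of $\tau$. It vanishes on $X(\R)$, where $K_X$ has a nowhere zero real section. Since $X$ is maximal, $H^*_G(X(\C),\Z/2)$ is free over $H^*(BG,\Z/2)$. By the localization theorem it then injects in $H^*_G(X(\R),\Z/2)$ (see \cite{Borel,DK}). Hence $K_X\in2\Pic(X)$.
\end{proof}

For the rest of this section $X$ is spin. Choose a K\"ahler metric on $X(\C)$ for which $\tau$ is an isometry, by averaging any K\"ahler metric. Its K\"ahler form satisfies $\tau^*\omega=-\omega$. The bundle $\theta$ defines a spin structure, whose spinor bundle is
$$S=\bigoplus_{q=0}^nS_q,\qquad S_q=\Lambda^{0,q}\otimes\theta .$$
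The half-spinor bundles $S^\pm$ correspond to the parity of $q$. If $V$ is a holomorphic Hermitian bundle with its Chern connection, the Dirac operator $D_V$ on $S\otimes V$ equals $\sqrt2(\bar\partial+\bar\partial^*)$, so that
\begin{equation}\label{hitchin}
\ker D_V=\bigoplus_qH^q(X(\C),\theta\otimes V).
\end{equation}
For these facts see \cite[\S2]{Hi}. We denote the complex structure by $J$.

\begin{lemma}\label{lift}
The map $\tau$ lifts to an involution of the spin structure. The induced $\C$-linear involution of $S$ maps $S_q$ to $S_{n-q}$. At a real point $x$, it is Clifford multiplication by $Je_1\cdots Je_n$, where $(e_1,\dots,e_n)$ is a positive orthonormal basis of $T_xX(\R)$.
\end{lemma}

\begin{proof}
The inverse image of $U(n)$ in $\Spin(2n)$ is the connected group
$$\widetilde U=\{(a,z)\in U(n)\times U(1)\mid z^2=\det a\}.$$
Let $P$ be the set of pairs $(e,s)$, where $e$ is a unitary frame at a point $x$ and $s\in\theta_x$ satisfies $s^2(e_1,\dots,e_n)=1$. It is a principal $\widetilde U$-bundle for the action $(e,s)(a,z)=(ea,z^{-1}s)$, and the spin structure is $P\times_{\widetilde U}\Spin(2n)$. Since $\theta$ and the isomorphism $\theta^{\otimes 2}\simeq K_X$ are real, $\tau$ acts on $P$ by an involution such that $\tau(pg)=\tau(p)\bar g$.

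Let $u_1,\dots,u_n$ be the standard basis of $\C^n$, and let $\varepsilon\in\Spin(2n)$ be the Clifford product of the vectors $Ju_1,\dots,Ju_n$. It covers the complex conjugation of $\C^n$, and $\varepsilon^2=1$ because $4$ divides $n$. The automorphisms $g\mapsto\varepsilon g\varepsilon^{-1}$ and $g\mapsto\bar g$ of $\widetilde U$ cover the same automorphism of $U(n)$, so they agree by connectedness. Therefore
$$[p,h]\longmapsto[\tau(p),\varepsilon h]$$
is a well defined involution of the spin structure, and it covers the action of $d\tau$ on orthonormal frames.

If $e$ is a positive orthonormal basis of $T_xX(\R)$, there is a \emph{real} $s\in\theta_x$ with $s^2(e)=1$, by the definition of the orientation. Then $p=(e,s)$ is fixed by $\tau$, and in the frame $p$ the lift acts on $S_x$ by $\varepsilon$. This is the last assertion.

Finally, with a suitable sign convention, $S_q$ is the eigenbundle of Clifford multiplication by $\omega$ for the eigenvalue $i(2q-n)$. As $\tau^*\omega=-\omega$, the lift exchanges $S_q$ and $S_{n-q}$.
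\end{proof}

For a holomorphic vector bundle $W$ on $X(\C)$, let $W^\tau=\tau^*\overline W$. This bundle is again holomorphic, and it is isomorphic to $W$ if $W$ is defined over $\R$.

\begin{proposition}\label{trace}
Let $W$ be a holomorphic vector bundle on $X(\C)$, and set $V=W\otimes(W^\tau)^*$. There is a linear involution of $H^{n/2}(X(\C),\theta\otimes V)$ whose trace is
$$\int_{X(\R)}\Ah(TX(\R))\,\ch(W).$$
In particular, the absolute value of this integral is at most $h^{n/2}(X(\C),\theta\otimes V)$.
\end{proposition}

\begin{proof}
Choose a Hermitian metric on $W$. It identifies $\overline W^*$ with $W$ as bundles with connection. Thus $V$, with its Chern connection, is identified with $W\otimes\tau^*W$, whose fibre at $x$ is $W_x\otimes W_{\tau(x)}$. Exchanging the two factors defines a $\C$-linear lift of $\tau$ to $V$, which preserves the metric and the connection. Over $X(\R)$ its eigenbundles are $V^+=\mathrm{Sym}^2W$ and $V^-=\Lambda^2W$. If the $w_i$ are the Chern roots of $W$, then
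$$\ch(V^+)-\ch(V^-)=\sum_ie^{2w_i}.$$

Together with Lemma \ref{lift}, this gives an involution of $S^\pm\otimes V$ commuting with $D_V$. Let $\lambda$ be its Lefschetz number on the kernel of $D_V$. The involution exchanges the summands $H^q$ and $H^{n-q}$ of \eqref{hitchin}, so $\lambda$ is, up to sign, its trace on $H^{n/2}$.

We compute $\lambda$ by the fixed point formula for the twisted Dirac operator (\cite{AS,AH}, \cite[Theorem 6.16]{BGV}). The normal bundle $N$ of $X(\R)$ is isomorphic to $TX(\R)$ by means of $J$, and $\tau$ acts on it by $-1$. Let $\pm y_1,\dots,\pm y_{n/2}$ be the Chern roots of $TX(\R)\otimes\C$. A component $F$ contributes
$$\pm\int_F\ \prod_{j=1}^{n/2}\frac{y_j/2}{\sinh(y_j/2)}\cdot\prod_{j=1}^{n/2}\frac1{2\cosh(y_j/2)}\cdot\big(\ch(V^+)-\ch(V^-)\big).$$
The sign is determined by comparing the action of the lift on $S_{|F}$ with Clifford multiplication by the oriented volume element of $N$. By the last assertion of Lemma \ref{lift}, it depends only on $n$, and so it is the same for all components. Since $2\sinh(y/2)\cosh(y/2)=\sinh y$, we obtain
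$$\lambda=\pm\,2^{-n/2}\int_{X(\R)}\ \prod_{j=1}^{n/2}\frac{y_j}{\sinh y_j}\cdot\sum_ie^{2w_i}.$$
The integrand is $\Ah(TX(\R))\ch(W)$ with every root multiplied by $2$. This substitution multiplies the part of cohomological degree $n$ by $2^{n/2}$. Hence $\lambda=\pm\int_{X(\R)}\Ah(TX(\R))\ch(W)$, and it remains to replace the involution by its opposite if necessary.
\end{proof}

\begin{example}
Let $Y$ be a K3 surface and $X$ its Weil restriction, so that $X(\C)=Y\times\overline Y$ and $X(\R)=Y$. For $W=\theta=\O$ we have $|\Ah(Y)|=2=h^2(X(\C),\O)$, and the inequality is an equality. For an irreducible hyperk\"ahler manifold, $h^{n/2}(\O)=1$, and the proposition gives $\Ah(X(\R))=\pm1$. After a hyperk\"ahler rotation, this agrees with Beauville's computation for anti-symplectic involutions \cite{Be}.
\end{example}

\begin{remark}
Traces of this kind appear in string theory as indices on the M\"obius strip \cite[\S3.3]{BH}, and there are related Riemann--Roch formulas in Hermitian $K$-theory \cite{DF}. What matters here is that, when $W$ is a tensor bundle, the group in Proposition \ref{trace} is $H^{n/2}(\theta\otimes W\otimes W^*)$. It no longer involves $\tau$.
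\end{remark}

\section{Bounds}\label{bounds}

In this section we forget the real structure. Let $Y\subset\C P^N$ be a smooth connected variety of dimension $n=4k$ and degree $d$, with a line bundle $\theta$ such that $\theta^{\otimes2}\simeq K_Y$. We write $T$ and $\Omega$ for the tangent and cotangent bundles, $H$ for the hyperplane class, and set
$$L=K_Y+(n+2)H.$$
We use additive notation for line bundles when convenient. The following two lemmata are classical (see \cite{BM} for the first one).

\begin{lemma}\label{double}
The class $dH-L$ is nef.
\end{lemma}

\begin{proof}
We may assume $N\geq n+1$. Let $x\in Y$. The cone over $Y$ with vertex $x$ has dimension at most $n+1$, so it misses a general linear space of dimension $N-n-2$. Projection from this space is a finite map $\pi$ onto a hypersurface $Y'\subset\C P^{n+1}$, and it is an isomorphism over a neighbourhood of $\pi(x)$. In particular $Y'$ has degree $d$. By duality for finite maps, $K_Y\otimes\pi^*\omega_{Y'}^{-1}$ is the conductor ideal, which is trivial at $x$. Its inverse is $(d-n-2)H-K_Y=dH-L$, which therefore has a section not vanishing at $x$.
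\end{proof}

\begin{lemma}\label{kodaira}
Let $Z$ be a projective manifold, $A$ an ample line bundle, and $E_1,\dots,E_s$ globally generated vector bundles on $Z$. Then
$$H^q\Big(Z,\ K_Z\otimes A\otimes\bigotimes_{i=1}^s(E_i\otimes\det E_i)\Big)=0\qquad\text{for }q>0.$$
\end{lemma}

\begin{proof}
Let $r_i=\rk E_i$, and let $\pi:Q\to Z$ be the fibre product of the bundles $\mathbb P(E_i)$ of rank one quotients. The line bundle $B=\O(r_1+1,\dots,r_s+1)\otimes\pi^*A$ is ample. The bundle in the statement is $\pi_*(K_Q\otimes B)$, and the higher direct images vanish. Apply Kodaira's vanishing theorem on $Q$.
\end{proof}

\begin{proposition}\label{coh}
Let $0\leq m\leq n/2$, and let $V$ be a direct summand of $(\Omega\otimes T)^{\otimes m}$. For every $q$,
$$h^q(Y,\theta\otimes V)\leq\rk(V)\,\big(n(n+2)\big)^n\,d^{\,n+1}.$$
\end{proposition}

\begin{proof}
Set $R=n(n+2)d/2$ and $V_t=\theta\otimes V\otimes\O(t)$. Let $Y=Y_n\supset Y_{n-1}\supset\dots\supset Y_0$ be successive general hyperplane sections. We claim that for $j\geq1$,
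\begin{align}
H^q(Y_j,V_t)&=0\qquad\text{if }q>0\text{ and }t\geq R,\label{up}\\
H^0(Y_j,V_t)&=0\qquad\text{if }t\leq-R.\label{down}
\end{align}

The bundles $E=\Omega(2)$ and $E'=\Omega^{n-1}(n)=T\otimes K_Y(n)$ are globally generated, because $\Omega^p_{\C P^N}(p+1)$ is. We have $\det E=K_Y+2nH$ and $\det E'=(n-1)K_Y+n^2H$, whence
$$E\otimes E'=\Omega\otimes T\otimes L,\qquad\det E\otimes\det E'=L^{\otimes n}.$$
Since $K_{Y_j}=K_Y+(n-j)H$, the restriction of $V_t$ to $Y_j$ is a direct summand of
$$K_{Y_j}\otimes A\otimes(E\otimes\det E\otimes E'\otimes\det E')^{\otimes m},$$
where, setting $\mu=m(n+1)+\frac12$, the line bundle $A$ has numerical class
$$\Big(t+j+1-\frac n2\Big)H-\mu L=\Big(t+j+1-\frac n2-\mu d\Big)H+\mu(dH-L).$$
For $t\geq R$ we have $t-\mu d\geq(n-1)d/2$, so the coefficient of $H$ on the right is positive. By Lemma \ref{double}, $A$ is ample, and Lemma \ref{kodaira} gives \eqref{up}.

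The bundle $\Omega\otimes T$ is self-dual, and $\Omega\otimes T\otimes L$ is globally generated. Hence $V_t$ is a subbundle of a sum of copies of $\theta\otimes L^{\otimes m}(t)$. The inverse of this line bundle has class
$$\Big(-t+\frac n2+1-\Big(m+\frac12\Big)d\Big)H+\Big(m+\frac12\Big)(dH-L),$$
which is ample for $t\leq-R$. This proves \eqref{down}.

Now let $B_j$ be the maximum of the numbers $h^q(Y_j,V_t)$, over all $q$ and all $|t|\leq R$. Then $B_0=\rk(V)\,d$. Let $j\geq1$ and $|t|\leq R$. The exact sequences
$$0\to V_{s-1}|_{Y_j}\to V_s|_{Y_j}\to V_s|_{Y_{j-1}}\to0,$$
combined with \eqref{down} and \eqref{up}, give
$$h^0(Y_j,V_t)\leq\sum_{s=-R+1}^th^0(Y_{j-1},V_s),\qquad
h^q(Y_j,V_t)\leq\sum_{s=t+1}^Rh^{q-1}(Y_{j-1},V_s)\quad(q>0).$$
Thus $B_j\leq2R\,B_{j-1}$, and $B_n\leq(2R)^n\rk(V)\,d$.
\end{proof}

\section{Chern characters}

We now express Chern numbers through the integrals of Proposition \ref{trace}. The bound of Proposition \ref{coh} will be applied to $W\otimes W^*$, so we must keep track of the squares of the ranks.

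\begin{lemma}\label{gamma}
Let $j_1,\dots,j_r\geq2$ be integers with sum $n/2$. For $l=(l_1,\dots,l_r)$ with $0\leq l_\alpha\leq j_\alpha$, and for a complex vector bundle $E$ of rank $n$, set $\Lambda^lE=\Lambda^{l_1}E\otimes\dots\otimes\Lambda^{l_r}E$. There are integers $a_l$, independent of $E$, such that
$$\sum_la_l\ch(\Lambda^lE)=c_{j_1}(E)\cdots c_{j_r}(E)+(\text{terms of cohomological degree}>n)$$
and $\sum_l|a_l|\,(\rk\Lambda^lE)^2\leq n^n$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the Chern roots of $E$, and consider the virtual bundle
$$\gamma_j=\sum_{l=0}^j(-1)^{j-l}\binom{n-l}{j-l}\Lambda^lE .$$
Its Chern character is the coefficient of $t^j$ in $\prod_i(1-t+te^{x_i})$. This is the $j$-th elementary symmetric function of the $e^{x_i}-1$, and so it equals $c_j(E)$ plus terms of higher degree. We define the $a_l$ by expanding the product $\gamma_{j_1}\cdots\gamma_{j_r}$; the first assertion follows.

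For the second one, Vandermonde's identity gives
$$\sum_{l=0}^j\binom{n-l}{j-l}\binom nl^2=\binom nj\sum_{l=0}^j\binom jl\binom nl=\binom nj\binom{n+j}j=\frac1{j!^2}\prod_{i=1}^j(n+1-i)(n+i).$$
Each factor of the last product is at most $n(n+1)\leq2n^2$, and $j!^2\geq2^j$ for $j\geq2$. The sum is therefore at most $n^{2j}$. We conclude by multiplying these inequalities for $j=j_1,\dots,j_r$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $I=(i_1,\dots,i_r)$ be a partition of $k$. Apply Lemma \ref{gamma} with $j_\alpha=2i_\alpha$ and $E=\Omega$, and write $W_l=\Lambda^l\Omega$. The restriction of $\Omega$ to $X(\R)$ is isomorphic to $TX(\R)\otimes\C$, whose class $c_{2i}$ is $(-1)^ip_i(X(\R))$. The $\Ah$-class has constant term $1$, and $X(\R)$ has no cohomology in degree greater than $n$. Hence
$$(-1)^kp_I(X(\R))=\sum_la_l\int_{X(\R)}\Ah(TX(\R))\,\ch(W_l).$$
The bundles $W_l$ are defined over $\R$, so Proposition \ref{trace} gives
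\begin{equation}\label{intrinsic}
|p_I(X(\R))|\leq\sum_l|a_l|\ h^{n/2}\big(X(\C),\theta\otimes W_l\otimes W_l^*\big).
\end{equation}

The right-hand side depends only on the complex variety and on $\theta$, and we may estimate it by means of any complex embedding. The bundle $W_l\otimes W_l^*$ is a direct summand of $(\Omega\otimes T)^{\otimes m}$, with $m=l_1+\dots+l_r\leq n/2$. By Proposition \ref{coh} and Lemma \ref{gamma},
$$|p_I(X(\R))|\leq n^n\big(n(n+2)\big)^nd^{\,n+1}\leq(n+1)^{3n}d^{\,n+1}.$$

An oriented cobordism class is determined by its Pontriagin and Stiefel--Whitney numbers \cite{Wall}, and the latter take finitely many values. This proves Theorem \ref{main}. Corollary \ref{cases} follows by Lemma \ref{spin}.\qed

\begin{remark}
Projectivity plays no role in \eqref{intrinsic}. The inequality holds for a compact K\"ahler manifold with a real structure and a real square root of its canonical bundle.
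\end{remark}

\section{Uniruled varieties}

Taking $W=\O$ in Proposition \ref{trace}, we get
\begin{equation}\label{ahat}
|\Ah(X(\R))|\leq h^{n/2}(X(\C),\theta).
\end{equation}
For a Fano variety the right-hand side is zero by Kodaira's theorem. We extend this vanishing to uniruled varieties by following $\theta$ along the minimal model program.

\begin{proposition}\label{acyclic}
Let $Y$ be a uniruled complex projective manifold of dimension $n$, and let $\theta^{\otimes2}\simeq K_Y$. Then $H^q(Y,\theta)=0$ for all $q$.
\end{proposition}

\begin{proof}
Since $Y$ is uniruled, $K_Y$ is not pseudo-effective. By \cite[Corollary 1.3.3]{BCHM} there is a sequence $Y=Y^0\dashrightarrow\dots\dashrightarrow Y^s$ of $K$-negative divisorial contractions and flips, such that $Y^s$ is a Mori fibre space. Each $Y^i$ is projective, $\Q$-factorial and terminal. We need two facts about a Weil divisor $D$ on such a variety.
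\begin{enumerate}
\item[(i)] The sheaf $\O(D)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}.
\item[(ii)] If $f$ is a projective morphism and $D-K$ is $f$-ample, then $R^jf_*\O(D)=0$ for $j>0$ \cite[Theorem 1-2-5 and Remark 1-2-6]{KMM}.
\end{enumerate}
On a normal projective variety of dimension $n$, let $\D=R\mathscr{H}om(\,\cdot\,,\omega^\bullet[-n])$, where $\omega^\bullet$ is the dualizing complex. A torsion-free sheaf $\G$ is Cohen--Macaulay if and only if $\D\G$ is concentrated in degree zero. In that case $\D\G=\mathscr{H}om(\G,\O(K))$.

Write $\theta=\O(D_0)$. Let $D_i$ be the direct image of $D_0$ on $Y^i$, and $\theta_i=\O(D_i)$. Then $2D_i$ is a canonical divisor, so that (i) gives
\begin{equation}\label{selfdual}
\D\theta_i\simeq\theta_i.
\end{equation}
Let $f:Y^i\to Z$ be the extremal contraction at step $i$. The divisor $D_i-K_{Y^i}$ is $\Q$-linearly equivalent to $-K_{Y^i}/2$, which is $f$-ample. By (ii), $Rf_*\theta_i$ reduces to the sheaf $\G=f_*\theta_i$, and
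$$H^*(Y^i,\theta_i)=H^*(Z,\G).$$

If $i=s$, the general fibre of $f$ has positive dimension and $-D_s$ is ample on it. The torsion-free sheaf $\G$ is then generically zero, hence zero. So $H^*(Y^s,\theta_s)=0$, and it suffices to prove that $H^*(Y^i,\theta_i)$ injects in $H^*(Y^{i+1},\theta_{i+1})$ for $i<s$.

In this case $f$ is birational. By \eqref{selfdual} and Grothendieck duality, $\D\G\simeq\G$. Thus $\G$ is Cohen--Macaulay, and in particular reflexive. It coincides with $\O_Z(f_*D_i)$ outside a set of codimension two, hence everywhere. If $f$ is divisorial, this says that $\G=\theta_{i+1}$, and we are done.

Otherwise, let $f^+:Y^{i+1}\to Z$ be the flip. As $f^+$ is small, $f^+_*\theta_{i+1}=\G$, and we have a natural morphism
$$u:\G\longrightarrow Rf^+_*\theta_{i+1}.$$
Its target is also self-dual, by \eqref{selfdual} and Grothendieck duality. So $\D u$ defines a morphism $v:Rf^+_*\theta_{i+1}\to\G$. Both $u$ and $v$ are isomorphisms on the open set over which $f^+$ is an isomorphism. Therefore $v\circ u$ is a non-zero endomorphism of a reflexive sheaf of rank one on a normal projective variety, that is, a non-zero scalar. It follows that $u$ is injective on cohomology.
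\end{proof}

\begin{proof}[Proof of Theorem \ref{uniruled}]
The vanishing of $\Ah(X(\R))$ follows from \eqref{ahat} and Proposition \ref{acyclic}.

For the converse, recall that the rational oriented cobordism ring is the polynomial ring on the classes of a K3 surface $Y$ and of the quaternionic projective spaces $\mathbb HP^j$, $j\geq2$. Indeed their Milnor numbers, $-48$ and $\pm(2j+2-4^j)$, are non-zero. Now $Y$, which we take projective, is the real locus of its Weil restriction. The space $\mathbb HP^j$ is the real locus of the Grassmannian of complex planes in $\mathbb H^{j+1}=\C^{2j+2}$, a Fano variety of even index $2j+2$. All products of these real varieties satisfy condition (a) of Corollary \ref{cases}, and those containing a Grassmannian factor are uniruled. Thus every monomial of dimension $4k$ other than $Y^k$ is the real locus of a uniruled spin variety. The linear forms vanishing on these monomials form a line, and this line is spanned by $\Ah$, since $\Ah(Y^k)=2^k\neq0$.
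\end{proof}

\begin{remark}
In Theorem \ref{uniruled} it is not enough to assume that $X(\R)$ is orientable. The Weil restriction of the projective plane is rational, and its real locus $\C P^2$ has $\Ah$-genus $-1/8$.
\end{remark}

\section{Appendix: Finiteness without a spin structure}

Here the Hodge--Riemann relations take the place of the Dirac operator. They have been applied to the classes of real components since Comessatti and Arnold (see \cite{DK}). We have no control on an anti-invariant K\"ahler class, and we get around this by the following theorem of Borel and Harish-Chandra: if $\mathbf G\subset GL_N$ is an algebraic group defined over $\Q$, then $\mathbf G(\Z)$ has finitely many conjugacy classes of finite subgroups \cite[Theorem 4.3]{PR}.

\begin{proof}[Proof of Theorem \ref{definite}]
Fix an orientation of $M$, and let $A^*=H^*(M,\Z)/\text{torsion}$. Let $\Gamma$ be the group of automorphisms of the graded ring $A^*$ which fix the Pontriagin classes of $M$. It is the group of integral points of a linear algebraic group over $\Q$. Its elements of order at most two therefore form finitely many conjugacy classes. To such an element $s$ we attach the lattice
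$$P_s=\{x\in A^n\mid x\cup\alpha=0\text{ for all }\alpha\in A^2\text{ such that }s(\alpha)=-\alpha\}.$$
For $g\in\Gamma$ we have $g(P_s)=P_{gsg^{-1}}$.

Let $\tau$ be an anti-holomorphic involution for a complex structure satisfying \eqref{hodge}, and let $s=\tau^*\in\Gamma$. There is a K\"ahler class $\omega$ with $s(\omega)=-\omega$. It is a real combination of anti-invariant integral classes, so every element of $P_s$ is primitive for $\omega$. Condition \eqref{hodge} says that the primitive part of $H^{p,n-p}$ is zero for odd $p$. By the Hodge--Riemann relations, the intersection form is definite on the primitive part of $H^n(M,\R)$. Hence it is definite on $P_s$.

Let $i:F\to M$ be an oriented component of the fixed locus, and $f\in A^n$ its Poincar\'e dual class. If $s(\alpha)=-\alpha$, then $i^*\alpha=-i^*\alpha$ in rational cohomology, so $f\cup\alpha=i_*i^*\alpha=0$. Thus $f\in P_s$. The normal bundle of $F$ is isomorphic to $TF$, and the Smith--Thom inequality gives
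$$|\langle f^2,[M]\rangle|=|\chi(F)|\leq b(M).$$
For the same reason, $i^*p(M)=p(F)^2$ in rational cohomology. Let $1+q_1+q_2+\cdots$, with $q_j\in H^{4j}(M,\Q)$, be the square root of the total Pontriagin class $p(M)$. For a partition $I=(i_1,\dots,i_r)$ of $k$, the class $q_I=q_{i_1}\cdots q_{i_r}$ is fixed by $\Gamma$, and
$$p_I(F)=\langle q_I\cup f,[M]\rangle .$$

The group $\Gamma$ acts on $A^{2n}$ by $\pm1$. Replacing $(s,f)$ by $(gsg^{-1},g(f))$ therefore changes neither $|\langle f^2,[M]\rangle|$ nor $|\langle q_I\cup f,[M]\rangle|$, and the lattice remains definite. So we may assume that $s$ belongs to a fixed finite set. Then $f$ is a vector of bounded norm in one of finitely many definite lattices, and $p_I(F)$ takes finitely many values. We conclude by \cite{Wall} as before.
\end{proof}

\subsection{Final remarks}

Smooth varieties of given dimension and degree have finitely many diffeomorphism types. So Theorem \ref{definite} also yields a bound in terms of the complex degree, although not an explicit one.

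Two cases of the Problem remain open, both for varieties which do not satisfy \eqref{hodge}. The first is that of an orientable real locus in a variety which is not spin. The second is that of the individual components of a disconnected real locus in a spin variety: Theorem \ref{main} bounds the sum of their Pontriagin numbers, and does not exclude large terms of opposite signs. Since the signature of each component is bounded by the Smith--Thom inequality, both questions first arise in dimension $8$.

\end{document}
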